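# The exact information in parallel series with unknown cross-covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCullagh showed that for $k$ Gaussian series of length $n$ with arbitrary cross-covariance, the information in the profile likelihood for the autocorrelation is proportional to $k(n-k)$. We find, for all $n$ and $k$, the largest information carried by any statistic whose law is free of the cross-covariance. It is nondecreasing in $k$ and saturates at $k=n-1$, where it is asymptotically $4/3$ times the best value of McCullagh's formula. We prove that it gives the minimax risk over all estimators, with the exact leading constant, uniformly in $k$. We also obtain the exact leading constant of the minimax risk for one unstructured factor of a matrix normal model, allowing both dimensions to grow.

## 1. The problem and previous results

Let $Y$ be a centred Gaussian $n\times k$ matrix, $n\ge2$, with
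$$\operatorname{cov}(Y_{ir},Y_{js})=\Gamma_{ij}\Sigma_{rs}.$$
The nuisance parameter $\Sigma$ is an arbitrary positive definite matrix, so $\Gamma$ is identified only up to scale. For a smooth family $\Gamma_\beta$, put
$$W=\Gamma^{-1},\qquad D=d\Gamma/d\beta,\qquad V=n\operatorname{tr}(WDWD)-\operatorname{tr}^2(WD).$$
Let $Y_{(r)}$ be the first $r$ columns of $Y$. Their profile log likelihood is
$$\ell_r(\Gamma)=-\tfrac r2\log\det\Gamma-\tfrac n2\log\det(Y_{(r)}'WY_{(r)}).$$

**Parallel series.** McCullagh [1] proved that for $k\le n$, $\ell_k$ is a marginal log likelihood with information
$$I^{\rm prof}_k=V\,\frac{k(n-k)}{2(n-1)(n+2)}.$$
Thus, for $k>n/2$, it pays to discard series. He also wrote down the marginal likelihood for the upper triangular group, remarking that no closed form was available for its information. He gave no bound for other procedures. Hoff [2] showed that $GL_k$-invariant tests of $\Gamma=I$ are trivial when $k\ge n$, and that for every $k$ no nontrivial invariant test is unbiased against all alternatives.

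**The matrix normal model.** Suppose we observe $m$ independent centred Gaussian $d\times k$ matrices with covariance $\Psi\otimes\Sigma$. Stacking them gives the model above, with $n=md$ and $\Gamma=I_m\otimes\Psi$.

- Gerard and Hoff [3] constructed minimax equivariant estimators of the full covariance using triangular groups.
- Franks, Oliveira, Ramachandran and Walter [4] proved, for $d\le k$, a lower bound of order $d^2/(m\min(k,md))$ for the squared Fisher–Rao error in $\Psi$. They matched it up to logarithmic factors by discarding columns and using maximum likelihood.
- He and Cheng [5] extended the guarantees for the full maximum likelihood estimator to the optimal order of sample size, which for matrices is $m\gtrsim\max(d/k,k/d)$.

The bounds in [4, 5] have unspecified constants.

## 2. New results

Put $K=\min(k,n-1)$ and define the *effective number of series*
$$\kappa(n,k)=\sum_{r=1}^{K}\frac{(n-r)(n-r+1)}{(n-1)(n+2)}=\frac{K(3n^2-3nK+K^2-1)}{3(n-1)(n+2)}.$$
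Then $K/3\le\kappa\le K$.

The *flag* of $Y$ is $\mathcal F=(\operatorname{span}Y_{(r)})_{r\le K}$. It is McCullagh's triangular invariant. As shown in Section 3, its log likelihood is
$$\ell^*=\frac1n\sum_{r=1}^Kc_r\ell_r,\qquad c_1=\dots=c_{K-1}=2,\quad c_K=n-K+1.$$

We define the information of a family $Q_\beta$ as $\limsup_{h\to0}4h^{-2}\int(\sqrt{dQ_{\beta+h}}-\sqrt{dQ_\beta})^2$. For regular families this is the Fisher information.

**Theorem 1 (maximal information).** Let $n\ge2$ and $k\ge1$.

(a) The flag has information $I^*=\kappa(n,k)V/(2n)$. In particular,
$$I^*=I_k^{\rm prof}+V\frac{k(k^2-1)}{6n(n-1)(n+2)}\quad(k\le n),\qquad I^*=V\frac{n+1}{6(n+2)}\quad(k\ge n-1).$$

(b) Every statistic whose law is free of $\Sigma$, invariant or not, has information at most $I^*$.

(c) Fix a prior $\rho$ on $\Gamma$ and a bounded loss depending only on $\Gamma$ and the action. For every decision rule based on $Y$, the quantity $\int\sup_\Sigma\operatorname{risk}(\Gamma,\Sigma)\,d\rho$ is at least the Bayes risk when only $\mathcal F$ is observed.

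Hence $I^*>\max_{r\le K}I_r^{\rm prof}$ whenever $K\ge2$. For $k\ge n-1$ the ratio is $(n^2-1)/(3\lfloor n^2/4\rfloor)$, which tends to $4/3$.

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. If $A$ is the traceless part of $\log(\Gamma_1^{-1/2}\Gamma_2\Gamma_1^{-1/2})$, put
$$\delta(\Gamma_1,\Gamma_2)=\|A\|_F,\qquad\delta_\infty(\Gamma_1,\Gamma_2)=\|A\|.$$
On matrices of determinant one, $\delta/\sqrt2$ and $\delta_\infty$ are the Fisher–Rao and Thompson distances of [4].

**Theorem 2 (the information is attained).** Let $\beta$ range over a compact interval $\mathcal I$ of positive length. Suppose that $W_\beta$ is $C^3$ and that, on $\mathcal I$,
$$\|\Gamma_\beta\|\le M,\qquad\|\partial_\beta^jW_\beta\|\le M\quad(0\le j\le3),\qquad\delta(\Gamma_\beta,\Gamma_{\beta'})^2\ge n(\beta-\beta')^2/M.$$
Let $\hat\beta$ maximize $\ell^*$ over $\mathcal I$. Then for every $k$, with $C=C(M,\mathcal I)$,
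$$1-\frac C{\sqrt{nK}}\le\inf_{\tilde\beta}\sup_{\beta,\Sigma}I^*(\beta)\,\mathbb E(\tilde\beta-\beta)^2\le\sup_{\beta,\Sigma}I^*(\beta)\,\mathbb E(\hat\beta-\beta)^2\le1+\frac C{\sqrt{nK}}.$$
The infimum is over all estimators based on $Y$.

The hypotheses hold for the stationary AR(1) model on any compact $\mathcal I\subset(-1,1)$, with $M$ independent of $n\ge3$ (Section 5).

**Theorem 3 (sharp minimax risk for a Kronecker factor).** In the matrix normal model with $d\ge2$, put
$$N=m\,\kappa(md,k),\qquad\mathcal R=\inf_{\tilde\Psi}\sup_{\Psi,\Sigma}\mathbb E\,\delta(\tilde\Psi,\Psi)^2,$$
where the supremum is over all positive definite $\Psi$ and $\Sigma$. For all $m,d,k$,
$$\mathcal R\ge\frac{(d-1)(d+2)}{N+d/3}.$$
There are absolute constants $C_0,C$ such that, if $N\ge C_0d$, an explicit estimator gives
$$\mathcal R\le\frac{(d-1)(d+2)}N\Big(1+C\sqrt{d/N}\Big).$$
The same estimator satisfies $\mathbb E\,\delta_\infty^2\le Cd/N$, which is optimal up to a constant.

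So whenever $N/d\to\infty$, with $d$ and $k$ varying arbitrarily,
$$\mathcal R\sim\frac{(d-1)(d+2)}{m\min(k,md)\,(1-\gamma+\gamma^2/3)},\qquad\gamma=\min\Big(\frac k{md},1\Big).$$

To my knowledge, the value of $I^*$ and the sharp risks in Theorems 2 and 3 are new. The reduction in Theorem 1(b,c) is an instance of the classical Hunt–Stein argument [6]. The use of the triangular group in covariance problems goes back to James and Stein [7]. The Thompson bound is a by-product and overlaps with [4, 5].

## 3. The flag likelihood

Represent a flag by a matrix $H\in SO(n)$ whose first $r$ columns $H_r$ span its $r$th subspace, and put $P_r=H_rH_r'$.

The flag is unchanged under $Y\mapsto Yt$ for invertible upper triangular $t$, so its law is free of $\Sigma$. When $\Gamma=I$, it is the flag of a Haar distributed $H$. Note that
$$\sum c_r\le2n,\qquad\sum rc_r=nK.$$

**Lemma 4.** Relative to its law at $\Gamma=I$, the flag has density $e^{-F_H(W)}$, where
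$$F_H(W)=\frac12\sum_{r=1}^Kc_r\log\det(H_r'WH_r)-\frac K2\log\det W.$$

*Proof.* Take $\Sigma=I$ and write the QR decomposition $Y_{(K)}=H_KT$. Lebesgue measure is proportional to $\prod_rT_{rr}^{n-r}\,dT\,dH_K$.

Write $H_K'WH_K=R'R$, with $R$ upper triangular with positive diagonal. The substitution $T\mapsto RT$ has Jacobian $\prod_r R_{rr}^{K-r+1}$. Integrating out $T$ therefore gives the relative density
$$(\det W)^{K/2}\prod_{r\le K}R_{rr}^{-(n+K+1-2r)}.$$
Now use $\det(H_r'WH_r)=\prod_{s\le r}R_{ss}^2$. ∎

Thus $-F_H$ equals $\ell^*$ up to a term free of $\Gamma$. It is invariant under rescaling $W$. The map $(Y,\Gamma)\mapsto(gY,g\Gamma g')$ changes $\ell^*$ only by a constant, so we may always move the true $\Gamma$ to $I$. The density is smooth and positive on a compact space, so the Bartlett identities hold.

**Proof of Theorem 1(a).** For traceless symmetric $A$,
$$\frac d{dt}F_H(e^{tA})\Big|_{t=0}=\tfrac12\operatorname{tr}(A\Omega),\qquad\Omega=\sum c_rP_r-KI=H\operatorname{diag}(w)H',$$
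where $w_r=n+1-2r$ for $r\le K$ and $w_r=-K$ for $r>K$. Passing from $K-1$ to $K$ increases $|w|^2$ by
$$(n+1-2K)^2+(n-K)K^2-(n-K+1)(K-1)^2=(n-K)(n-K+1).$$
Hence $\|\Omega\|_F^2=|w|^2=(n-1)(n+2)\kappa$.

The matrix $\Omega$ is traceless, and its law is invariant under conjugation by $O(n)$. This group acts irreducibly on the traceless symmetric matrices, a space of dimension $(n-1)(n+2)/2$. So the covariance operator of $\Omega$ is scalar, and taking its trace shows that it is $2\kappa\,\mathrm{Id}$. The information in direction $A$ is therefore
$$\tfrac\kappa2\|A\|_F^2.\tag{1}$$
For the family $\Gamma_\beta$, the direction $A$ is the traceless part of $-W^{1/2}DW^{1/2}$, and $\|A\|_F^2=V/n$. ∎

The next lemma quantifies the known geodesic convexity of Grassmannian likelihoods [8].

**Lemma 5.** $F_H$ is convex along every geodesic $t\mapsto g'e^{tA}g$. For Haar $H$ and traceless symmetric $A$,
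$$\mathbb E F_H(e^A)\ge\tfrac\kappa4e^{-2\|A\|}\|A\|_F^2.$$

*Proof.* By equivariance, take $g=I$. Put $X=e^{tA/2}H_r$, $U=X(X'X)^{-1/2}$ and $\phi(t)=\log\det X'X$. With $Z$ ranging over $r\times r$ matrices,
$$\begin{aligned}\phi''(t)&=\operatorname{tr}(U'A^2U)-\operatorname{tr}\big((U'AU)^2\big)=\min_Z\|AU-UZ\|_F^2\\&=\min_Z\|e^{tA/2}(AH_r-H_rZ)(X'X)^{-1/2}\|_F^2\ \ge\ e^{-2|t|\|A\|}\phi''(0)\ge0.\end{aligned}$$
Sum over $r$ with weights $c_r/2$, noting that $\log\det e^{tA}$ is linear in $t$. This proves convexity.

At $t=0$, the function $\mathbb EF_H(e^{tA})$ and its first derivative vanish, and its second derivative is (1). Integrating twice gives the inequality. ∎

## 4. Proof of Theorem 1(b,c)

The group $\mathcal T$ of invertible upper triangular $k\times k$ matrices is solvable, hence amenable. By Reiter's condition [6], there are random elements $U_j\in\mathcal T$ such that
$$\|\operatorname{law}(tU_j)-\operatorname{law}(U_j)\|_{TV}\to0\quad\text{for every }t\in\mathcal T.$$

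Choose the representative $H$ as a measurable function of the flag. Put $s(\mathcal F)=H_k$ if $k\le n$, and $s(\mathcal F)=[H,0]$ if $k>n$. Almost every $Y$ equals $s(\mathcal F)t$ for some $t=t(Y)\in\mathcal T$. For $k\le n$, take $t=H_k'Y$. For $k>n$, append the last $k-n$ rows of $I_k$ to $H'Y$.

Let $Y^0$ have parameters $(\Gamma,I)$ and flag $\mathcal F$, and be independent of $U_j$. Conditioning on $Y^0$ and using dominated convergence gives
$$\varepsilon_j(\Gamma):=\|\operatorname{law}(Y^0U_j)-\operatorname{law}(s(\mathcal F)U_j)\|_{TV}\to0.$$
The first law is a mixture of model distributions over $\Sigma=U_j'U_j$. The second is obtained from the flag by a Markov kernel that does not depend on $\Gamma$.

For (b), let $S(Y)$ have law $Q_\Gamma$ for every $\Sigma$. Then $S(Y^0U_j)$ has law $Q_\Gamma$, so the law of $S(s(\mathcal F)U_j)$ converges to $Q_\Gamma$ in total variation. Hellinger distance is continuous in total variation and does not increase under kernels. Hence the Hellinger distance between $Q_{\Gamma_1}$ and $Q_{\Gamma_2}$ is at most that between the corresponding flag laws. This proves (b).

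For (c), apply the given rule to $s(\mathcal F)U_j$. This is a randomized rule based on the flag. Its risk at $\Gamma$ is at most $\sup_\Sigma\operatorname{risk}(\Gamma,\Sigma)$ plus a constant times $\varepsilon_j(\Gamma)$. Integrate against $\rho$ and let $j\to\infty$. ∎

## 5. Proof of Theorem 2

Lipschitz constants in $H$ always refer to the Frobenius norm. We use concentration on $SO(n)$ [9]: if $g$ is $L$-Lipschitz, then
$$\mathbb P\big(|g-\mathbb Eg|>CLt/\sqrt n\big)\le2e^{-t^2},\qquad t\ge0.\tag{2}$$

Put $\nu=nK$. In the rest of this section, constants depend on $M$ and $\mathcal I$. Letting $\beta'\to\beta$ in the last hypothesis gives $V\ge n^2/M$. Together with the norm bounds, this gives
$$c\nu\le I^*\le C\nu,\qquad|dI^*/d\beta|\le C\nu.\tag{3}$$

**Upper bound.** Let $\beta_0$ be the true value, and replace $W_\beta$ by $\Gamma_{\beta_0}^{1/2}W_\beta\Gamma_{\beta_0}^{1/2}$. Then $\hat\beta$ minimizes $f(\beta)=F_H(W_\beta)$, where $H$ is Haar and $f(\beta_0)=0$.

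For $1\le j\le3$, the $j$th derivative of $\log\det(H_r'W_\beta H_r)$ is a fixed linear combination of traces of products of the $r\times r$ matrices $(H_r'W_\beta H_r)^{-1}$ and $H_r'(\partial^i_\beta W_\beta)H_r$. Each factor has operator norm at most $C$, and is $C$-Lipschitz in $H$ in Frobenius norm.

For an $r\times r$ matrix $X$, $|\operatorname{tr}X|\le\min(r\|X\|,\sqrt r\|X\|_F)$. Hence $|f^{(j)}|\le C\nu$, and $f^{(j)}(\beta)$ is $Cn\sqrt K$-Lipschitz in $H$. By (2),
$$\|f^{(j)}(\beta)-\mathbb Ef^{(j)}(\beta)\|_{L^4}\le C\sqrt\nu.$$
Therefore
$$Z:=\sup_\beta|f'-\mathbb Ef'|\le|f'(\beta_0)|+\int_{\mathcal I}|f''-\mathbb Ef''|$$
satisfies $\|Z\|_{L^4}\le C\sqrt\nu$.

Put $\zeta=\hat\beta-\beta_0$. Lemma 5 gives $\mathbb Ef(\beta)\ge c\nu(\beta-\beta_0)^2$, so
$$0\ge f(\hat\beta)\ge c\nu\zeta^2-Z|\zeta|.$$
It follows that $\|\zeta\|_{L^4}\le C/\sqrt\nu$.

Optimality gives $f'(\hat\beta)\zeta\le0$, even if $\hat\beta$ is an endpoint. Expanding $f'$ about $\beta_0$, we get
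$$I^*|\zeta|\le|f'(\beta_0)|+|f''(\beta_0)-I^*|\,|\zeta|+C\nu\zeta^2,\qquad I^*=I^*(\beta_0).$$
The first term has $L^2$ norm $\sqrt{I^*}$. Since $\mathbb Ef''(\beta_0)=I^*$, the other two have $L^2$ norm at most $C$. Hence $\sqrt{I^*}\,\|\zeta\|_{L^2}\le1+C/\sqrt\nu$.

**Lower bound.** Suppose $I^*(\beta)\,\mathbb E(\tilde\beta-\beta)^2\le a$ for all $\beta$ and $\Sigma$. We may clip $\tilde\beta$ to $\mathcal I$, which makes the loss bounded.

Let $\rho$ be the squared-cosine density on a subinterval of length $h=|\mathcal I|\nu^{-1/4}$. Theorem 1(c) and the van Trees inequality [10] give
$$a\int\frac\rho{I^*}\ge\Big(\int\rho I^*+\frac{4\pi^2}{h^2}\Big)^{-1}.$$
By (3),
$$\int\rho I^*\int\frac\rho{I^*}=1+\frac12\iint\rho(x)\rho(y)\frac{(I^*(x)-I^*(y))^2}{I^*(x)I^*(y)}\,dx\,dy\le1+Ch^2.$$
So $1/a\le1+Ch^2+C/(\nu h^2)\le1+C/\sqrt\nu$. ∎

**The AR(1) model.** Take $\Gamma_{ij}=\beta^{|i-j|}/(1-\beta^2)$. Then $W_\beta$ is tridiagonal, with diagonal $(1,1+\beta^2,\dots,1+\beta^2,1)$ and off-diagonal entries $-\beta$. The norm bounds follow from row sums.

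The vectors $(1+\beta^2,\beta)$ and $(1+\beta'^2,\beta')$ have determinant $(\beta'-\beta)(1-\beta\beta')$. So for $n\ge3$,
$$\min_s\|W_\beta-sW_{\beta'}\|_F^2\ge cn(\beta-\beta')^2.$$
The left side is at most $C\delta(\Gamma_\beta,\Gamma_{\beta'})^2$, because the matrices and their inverses are uniformly bounded. This verifies the last hypothesis.

## 6. Theorem 3: the lower bound

Put $q=(d-1)(d+2)/2$. The positive definite $d\times d$ matrices of determinant one, with distance $\delta$, form a complete simply connected manifold of dimension $q$ and nonpositive curvature. We use two standard consequences.

- Projection onto a closed ball does not increase the distance to any point of that ball.
- The function $g_x=\frac12\delta(x,\cdot)^2$ is smooth, with $|\nabla g_x|=\delta(x,\cdot)$ and Laplacian $\Delta g_x\ge q$.

Let $p_\Psi$ be the flag density. Applying (1) to directions $I_m\otimes A$ shows that its Fisher metric is $N/2$ times the Riemannian metric. Thus $\mathbb E|\nabla\log p_\Psi|^2=qN/2$.

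We next choose a prior. In polar coordinates $\Psi=Oe^{\operatorname{diag}(a)}O'$, with $a_1\ge\dots\ge a_d$, the volume density is proportional to
$$\prod_{i<j}\sinh\frac{a_i-a_j}2\le\exp\Big(\frac12\sum_i(d+1-2i)a_i\Big)\le e^{h|a|},\qquad h^2=\frac{d^3-d}{12}<\frac{qd}6.$$
Choose $h_1>h$ with $h_1^2<qd/6$. The function $\varphi=e^{-h_1\delta(I,\cdot)/2}$ is square integrable, and $4|\nabla\varphi|^2=h_1^2\varphi^2$ almost everywhere. Cutting off, smoothing and normalizing $\varphi$ gives a smooth, compactly supported probability density $\rho=\varphi^2$ with
$$\int|\nabla\log\rho|^2\rho\le qd/6.$$

Project any estimator onto a ball containing the support of $\rho$. The loss is then bounded, so by Theorem 1(c) it suffices to bound the Bayes risk of a rule $\tilde\Psi$ based on the flag.

As in the proof of the van Trees inequality, integrate by parts in $\Psi$ under the joint density $\rho(\Psi)p_\Psi$:
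$$q\le\mathbb E\,\Delta g_{\tilde\Psi}(\Psi)=-\mathbb E\langle\nabla g_{\tilde\Psi},\nabla\log\rho+\nabla\log p_\Psi\rangle\le\big(\mathbb E\,\delta(\tilde\Psi,\Psi)^2\big)^{1/2}\Big(\frac{qd}6+\frac{qN}2\Big)^{1/2}.$$
The last step is Cauchy–Schwarz. The cross term vanishes because the score has mean zero given $\Psi$.

Hence $\mathcal R\ge2q/(N+d/3)$. Since $\delta_\infty^2\ge\delta^2/d$, the minimax risk for $\delta_\infty^2$ is at least $cd/N$ when $N\ge d$. ∎

## 7. Theorem 3: the upper bound

In this section constants are absolute, and $N\ge C_0d$ with $C_0$ large. We have $N\le mK\le3N$. Since $N\le m^2d$, we may assume $m\ge2$ and $n\ge4$.

### Tools

**(T1) Local concentration.** If $g$ is $L$-Lipschitz on a set $\mathcal G\subset SO(n)$ of probability at least $1/2$, then
$$\mathbb P\big(\mathcal G,\ |g-\mathbb E[g\mid\mathcal G]|>CL(1+t)/\sqrt n\big)\le2e^{-t^2}.$$
To see this, extend $g$ to an $L$-Lipschitz function $\bar g$ on $SO(n)$. Then apply (2), using $|\mathbb E[g\mid\mathcal G]-\mathbb E\bar g|\le2\mathbb E|\bar g-\mathbb E\bar g|$.

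**(T2) Nets.** There is a set of at most $9^d$ unit vectors $u\in\mathbb R^d$ such that $\|B\|\le2\max_u|u'Bu|$ for every symmetric $B$.

**(T3) The Haagerup–Thorbjørnsen inequality** [11, 12]. If $\Xi_j$ are independent standard Gaussian $d\times d$ matrices and $a_j$ are fixed real $d\times d$ matrices, then
$$\mathbb E\Big\|\sum\Xi_j\otimes a_j\Big\|\le C\sqrt d\,\max\Big(\Big\|\sum a_ja_j'\Big\|,\Big\|\sum a_j'a_j\Big\|\Big)^{1/2}.$$
The real case follows from the complex case in [12] by taking real parts.

**(T4) Gaussian pseudoinverses** [13, Proposition 10.2]. If $G$ is a standard Gaussian $n\times r$ matrix with $r\le n/2$ and $n\ge4$, then $G^+=(G'G)^{-1}G'$ satisfies $\mathbb E\|G^+\|\le C/\sqrt n$.

### Set-up

Steps 1–4 analyse the maximizer $\hat\Psi$ of $\ell^*$. By equivariance we may take $\Psi=I$, so that $H$ is Haar.

Let $\mathcal S$ be the space of traceless symmetric $d\times d$ matrices with the Frobenius inner product. For $E\in\mathcal S$, write $\tilde E=I_m\otimes E$. For an $n\times n$ matrix $X$ with $d\times d$ blocks $X_{ab}$, put $\tau(X)=\sum_aX_{aa}$.

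For $B\in\mathcal S$ with $\|B\|\le1/2$, put $f_H(B)=F_H(I+\tilde B)$. With $J_r=(I+H_r'\tilde BH_r)^{-1}$ and $E_r=H_r'\tilde EH_r$,
$$\langle\nabla f_H(B),E\rangle=\frac12\sum c_r\operatorname{tr}(J_rE_r)-\frac{mK}2\operatorname{tr}\big((I+B)^{-1}E\big),\tag{4}$$
$$\nabla^2f_H(B)[E,E]=\frac{mK}2\|(I+B)^{-1/2}E(I+B)^{-1/2}\|_F^2-\frac12\sum c_r\|J_r^{1/2}E_rJ_r^{1/2}\|_F^2.\tag{5}$$
By (1) and the Bartlett identities,
$$\mathbb E\|\nabla f_H(0)\|_F^2=qN/2,\qquad\mathbb E\nabla^2f_H(0)=\tfrac N2\mathrm{Id}.\tag{6}$$
Define $\eta=N^{-1}\|\nabla^2f_H(0)-\frac N2\mathrm{Id}\|$.

### Step 1. Lipschitz bounds

For a unit vector $u$, the function $(u'\tau(P_K)u)^{1/2}=\|(I_m\otimes u')H_K\|_F$ is 1-Lipschitz and has second moment $mK/n$. By (2), (T2) and $d\le N$,
$$\mathbb P\big(\|\tau(P_K)\|^{1/2}>C(\sqrt N+t)/\sqrt n\big)\le2e^{-t^2}.$$
Since $P_r\preceq P_K$ for $r\le K$, it follows that
$$\mathbb E\|\tau(P_r)\|^{1/2}\le C\sqrt{N/n}\qquad(r\le K).\tag{7}$$
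It also follows that, for a suitable $C_1$, the set $\mathcal G_0=\{\|\tau(P_K)\|\le C_1N/n\}$ has probability at least $1-2e^{-N}$.

Let $\|E\|_F=1$. On $\mathcal G_0$,
$$\|E_r\|_F^2\le\|\tilde EH_r\|_F^2=\operatorname{tr}(E^2\tau(P_r))\le C_1N/n.$$
For $H,\bar H\in\mathcal G_0$,
$$E_r-\bar E_r=(H_r-\bar H_r)'\tilde EH_r+(\tilde E\bar H_r)'(H_r-\bar H_r).$$
This matrix has nuclear norm at most $C\sqrt{N/n}\,\|H-\bar H\|_F$, and Frobenius norm at most $2\|H-\bar H\|_F$. Also $\|J_r\|\le2$ and $\|J_r-\bar J_r\|_F\le C\|H-\bar H\|_F$.

Thus $\operatorname{tr}(J_rE_r)$ and $\|E_r\|_F^2$ are $C\sqrt{N/n}$-Lipschitz on $\mathcal G_0$. By (4), (5) and $\sum c_r\le2n$,
$$\nabla f_H(B)\ \text{ and }\ N\eta\ \text{ are }C\sqrt{Nn}\text{-Lipschitz in }H\in\mathcal G_0,\tag{8}$$
uniformly in $B$.

### Step 2. The Hessian is nearly constant

For a projection $P$, define the quadratic form $T_P(E)=\operatorname{tr}(P\tilde EP\tilde E)$ on $\mathcal S$. Give quadratic forms the norm $\sup_{\|E\|_F=1}|\cdot|$. We claim that
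$$\mathbb E\|T_{P_r}-\mathbb ET_{P_r}\|\le C\sqrt{Nd}/n\qquad(r\le K).\tag{9}$$

*Case $r\le n/2$.* Realize $P_r$ as $P=GG^+$, where $G$ is standard Gaussian $n\times r$, and let $Z$ be an independent copy of $G$. We use the Maurey–Pisier rotation argument. The path $G_\theta=G\cos\theta+Z\sin\theta$ almost surely has full rank throughout, and $(G_\theta,\dot G_\theta)$ has the law of $(G,Z)$. Jensen's inequality and integration over $0\le\theta\le\pi/2$ give
$$\mathbb E\|T_P-\mathbb ET_P\|\le\tfrac\pi2\,\mathbb E\|\dot T\|,$$
where the dot denotes the derivative at $G$ in direction $Z$.

We have $\dot P=X+X'$ with $X=(I-P)ZG^+$. Hence $\dot T(E)=4\operatorname{tr}(X\tilde EP\tilde E)$.

Given $G$, the matrix $X$ is centred Gaussian with covariance at most $\|G^+\|^2\mathrm{Id}$. Adding an independent centred Gaussian matrix turns it into $\|G^+\|\,\Xi$, with $\Xi$ standard Gaussian $n\times n$. By Jensen's inequality, this can only increase the expected norm. Moreover,
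$$\operatorname{tr}(\Xi\tilde EP\tilde E)=\operatorname{vec}(E)'\Big(\sum_{a,b}\Xi_{ba}'\otimes P_{ab}\Big)\operatorname{vec}(E),$$
and $P=P'=P^2$ gives
$$\sum_{a,b}P_{ab}P_{ab}'=\sum_{a,b}P_{ab}'P_{ab}=\tau(P).$$
By (T3),
$$\mathbb E\big[\|\dot T\|\,\big|\,G\big]\le C\sqrt d\,\|G^+\|\,\|\tau(P)\|^{1/2}.$$
The norm $\|G^+\|$ is a function of $G'G$, which is independent of $P$. So (T4) and (7) give (9).

*Case $r>n/2$.* The projection $Q=I-P_r$ is uniformly distributed and has rank $n-r<n/2<K$. The first case therefore applies to $Q$. We have
$$T_{P_r}(E)=m\|E\|_F^2-2\operatorname{tr}(E^2\tau(Q))+T_Q(E).$$
For a unit vector $u$, the function $u'\tau(Q)u=m-\|(I_m\otimes u')H_r\|_F^2$ is $2\sqrt m$-Lipschitz. By (2) and (T2),
$$\mathbb E\|\tau(Q)-\mathbb E\tau(Q)\|\le C\sqrt{md/n}\le C\sqrt{Nd}/n,$$
where we used $N\ge mK/3\ge mn/6$. This proves (9).

Since $\|E_r\|_F^2=T_{P_r}(E)$, equations (5), (6) and (9) give $\mathbb E\eta\le C\sqrt{d/N}$. By (8) and (T1),
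$$\mathbb P\big(\mathcal G_0,\ \eta>C(\sqrt d+t)/\sqrt N\big)\le2e^{-t^2}.\tag{10}$$
For large $C_0$, the set $\mathcal G=\mathcal G_0\cap\{\eta\le1/8\}$ therefore has probability at least $1-4e^{-cN}\ge1/2$.

### Step 3. Localization in operator norm

We apply concentration to an equivariant constrained estimator, following an idea of He and Cheng [5].

On $\mathcal G$, the Hessian at $0$ is positive. So at $B=0$, each of the two terms of (5) is at most $\frac32N\|E\|_F^2$ in size. Moving from $0$ to $B$ multiplies each term by a factor between $(1+\|B\|)^{-2}$ and $(1-\|B\|)^{-2}$. Hence, on $\mathcal G$,
$$\|\nabla^2f_H(B)-\tfrac N2\mathrm{Id}\|\le N(\eta+C_2\|B\|).\tag{11}$$

Fix $\epsilon=\min(1/2,1/(8C_2))$. On $\mathcal G$, the function $f_H$ is $N/4$-strongly convex on $\{B\in\mathcal S:\|B\|\le\epsilon\}$. Let $b=b(H)$ be its minimizer on this set.

For $H,\bar H\in\mathcal G$, with minimizers $b,\bar b$, strong convexity and the two first-order optimality conditions give
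$$\tfrac N4\|b-\bar b\|_F^2\le\langle\nabla f_H(b)-\nabla f_H(\bar b),\,b-\bar b\rangle\le\langle\nabla f_{\bar H}(\bar b)-\nabla f_H(\bar b),\,b-\bar b\rangle.$$
By (8), $b$ is $C\sqrt{n/N}$-Lipschitz on $\mathcal G$.

For $O\in SO(d)$, the map $H\mapsto(I_m\otimes O)H$ preserves Haar measure and $\mathcal G$, and sends $b$ to $ObO'$. So $\mathbb E[b\mid\mathcal G]$ is a traceless symmetric matrix commuting with $SO(d)$, and is therefore zero. Applying (T1) to each $u'bu$, and then (T2), gives
$$\mathbb P\big(\mathcal G,\ \|b\|>C(\sqrt d+t)/\sqrt N\big)\le2e^{-t^2}.\tag{12}$$

For large $C_0$, the set $\mathcal G_1=\mathcal G\cap\{\|b\|<\epsilon\}$ thus has probability at least $1-Ce^{-cN}$. On $\mathcal G_1$, the point $b$ is an interior strict local minimum. The map $B\mapsto I+B$ is a chart for precision matrices modulo scale. By the geodesic convexity in Lemma 5, $\hat\Psi=(I+b)^{-1}$ is the unique global maximizer of $\ell^*$, up to scale.

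### Step 4. The sharp constant

On $\mathcal G_1$,
$$0=\nabla f_H(0)+\int_0^1\nabla^2f_H(sb)\,b\,ds.$$
By (11),
$$\|b\|_F\le\tfrac2N\|\nabla f_H(0)\|_F+C(\eta+\|b\|)\|b\|_F.$$
Also $\delta(\hat\Psi,I)\le\|\log(I+b)\|_F\le(1+\|b\|)\|b\|_F$ and $\|b\|_F\le\sqrt d\,\|b\|$. Therefore
$$\delta(\hat\Psi,I)\le\tfrac2N\|\nabla f_H(0)\|_F+C\sqrt d\,(\eta+\|b\|)\|b\|.$$
By (10) and (12), both $\eta1_{\mathcal G}$ and $\|b\|1_{\mathcal G}$ have $L^4$ norm at most $C\sqrt{d/N}$. Using (6), $2q\ge d^2$ and $\delta_\infty(\hat\Psi,I)\le C\|b\|$, we obtain
$$\mathbb E\big[\delta(\hat\Psi,\Psi)^21_{\mathcal G_1}\big]\le\frac{2q}N\Big(1+C\sqrt{d/N}\Big),\qquad\mathbb E\big[\delta_\infty(\hat\Psi,\Psi)^21_{\mathcal G_1}\big]\le\frac{Cd}N.\tag{13}$$

### Step 5. The exceptional event

The parameter space is unbounded, so we need a fallback estimator with uniformly bounded moments. Let $\Psi$ and $\Sigma$ now be arbitrary, with $\mathcal G_1$ referring to the whitened data. Let $X_1,\dots,X_m$ be the observed $d\times k$ matrices. Note that $(m-1)k\ge N/2\ge d$.

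Take the first $d$ columns of $[X_1,\dots,X_{m-1}]$, and let $\Lambda$ be the unit lower triangular factor in their LU decomposition. Let $y$ be the first column of $X_m$. Define
$$A=\Lambda\operatorname{diag}(\Lambda^{-1}y),\qquad\Psi^\circ=AA'.$$
The matrix $A$ is unchanged if the columns of $\Lambda$ are rescaled.

Write $X_a=LG_aR$, where $G_a$ is standard Gaussian, $L$ is lower triangular with $LL'=\Psi$, and $R$ is upper triangular with $R'R=\Sigma$. Since $I_{m-1}\otimes R$ is upper triangular,
$$A=R_{11}LA_0,\qquad A_0=\Lambda_0\operatorname{diag}(\Lambda_0^{-1}g).$$
Here $\Lambda_0$ is the unit lower triangular factor of a standard Gaussian $d\times d$ matrix $G$, and $g$ is an independent standard Gaussian vector. Hence
$$\xi:=\delta(\Psi^\circ,\Psi)=\delta(A_0A_0',I)\le2\sqrt d\,\log(\|A_0\|\|A_0^{-1}\|).$$

By Cramer's rule, each nonzero entry of $\Lambda_0$, $\Lambda_0^{-1}$ and $\Lambda_0^{-1}g$ is, up to sign, a ratio of minors of $[G,g]$. The absolute value of a minor of order $j\le d$ is distributed as a product of independent $\chi_1,\dots,\chi_j$ variables. Its logarithm therefore has $L^4$ norm at most $Cd^2$. Summing over the entries gives the crude bound $\|\xi\|_{L^4}\le Cd^5\le CN^5$.

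**The estimator.** Use $\hat\Psi$ if it exists, is unique up to scale, and satisfies $\delta(\hat\Psi,\Psi^\circ)\le N^{11}$. Otherwise use $\Psi^\circ$.

Two events contribute to its risk beyond (13).

- On $\mathcal G_1$ we have $\delta(\hat\Psi,\Psi)\le\sqrt d$, so the fallback is used only if $\xi>N^{11}/2$. This contributes at most $4N^{-22}\,\mathbb E\xi^4\le CN^{-2}$.
- Off $\mathcal G_1$, the error is at most $N^{11}+\xi$. By Cauchy–Schwarz, this contributes at most $CN^{22}e^{-cN}\le CN^{-2}$.

Since $\delta_\infty\le\delta$, these terms are absorbed in both bounds of (13). This completes the proof of Theorem 3. ∎
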